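# The Fisher–Huse bound on the autocorrelation exponent without scaling assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the bound $\lambda\ge d/2$ on the autocorrelation exponent of phase ordering from the equation of motion alone. Earlier derivations assume dynamical scaling and neglect two-time correlations at short wavelengths. We replace these assumptions by an inequality that involves only the area and curvature of the domain walls at the later time. For the time-dependent Ginzburg–Landau equation with random initial data, we then bound the curvature using the dynamics. In three dimensions the autocorrelation, averaged over $T\le t_2\le 2T$ at any fixed $t_1$, is at most $c(\ln T)^3[T^{-3/4}+T^{-1/4}/L(T)]$, which gives $\lambda\ge3/2$. We also treat $d=2$, vector order parameters in $d\le4$, and the two-dimensional Cahn–Hilliard equation with $t_1=0$. A sum rule related to the upper bound $\lambda\le d$ is derived as well.

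---

A system cooled suddenly into its ordered phase breaks up into domains whose size grows as $L(t)\sim t^{1/z}$ [1]. Its memory of earlier configurations is measured by $C(\mathbf r,t_1,t_2)=\langle\phi(\mathbf x,t_1)\cdot\phi(\mathbf x+\mathbf r,t_2)\rangle$. For $\mathbf r=0$ and $t_2\gg t_1$ this decays as $C(t_1,t_2)\sim L(t_2)^{-\lambda}$. Few exact values of $\lambda$ are known, so inequalities are an important check on simulations and approximate theories. Fisher and Huse [2] argued that $d/2\le\lambda\le d$ for nonconserved dynamics. Yeung, Rao and Desai (YRD) [3] obtained $\lambda\ge(d+\beta)/2$ when the structure factor obeys $S(k,t_1)\sim k^\beta$ at small $k$. These remain the standard lower bounds [4]. The larger values proposed for conserved dynamics rest on heuristic arguments [5] or simulations [6].

Neither derivation is a proof for a given equation of motion. YRD bound $C$ by $\int d\mathbf k\,S(k,t_1)^{1/2}S(k,t_2)^{1/2}$, insert a scaling form, and discard $k\gg1/L(t_2)$ on the assumption that these modes have decorrelated. The last step is essential. With the Porod tail $S\sim L^{-1}k^{-d-1}$ the discarded modes dominate the integral, which then gives only $\lambda\ge1/2$.

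Nor does the cutoff follow from equal-time scaling. Take independent scaling patterns with sizes $L_1\ll L_2$, and overwrite the second by the first within a distance $L_1$ of its walls. Its scaling function is unchanged as $L_1/L_2\to0$. Yet the overlap is of order $L_1/L_2$, so that $\lambda=1$ for every $d$ and $\beta$. The validity of the bound in $d=3$ has in fact been disputed. Zero-temperature Ising simulations gave $\lambda\approx1.1$–$1.2$ [7], and larger ones gave $1.58(14)$ [8]. Rigorous work on the continuum equation with random data treats the formation of interfaces and their initial motion [9]. We know of none that bounds $\lambda$.

In this Letter we remove both the cutoff and the scaling hypothesis for $\beta=0$. Our main case is the time-dependent Ginzburg–Landau (TDGL) equation in infinite space,
$$
\partial_t\phi=\nabla^2\phi+(1-|\phi|^2)\phi,\qquad \phi(\mathbf x,0)=\sum_{\mathbf j\in\mathbb Z^d}\eta_{\mathbf j}\,\chi(\mathbf x-\mathbf j). \tag{1}
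$$
Here $\chi\ge0$ is smooth and compactly supported, with $\sum_{\mathbf j}\chi(\mathbf x-\mathbf j)=1$. The $\eta_{\mathbf j}$ are independent, with a common even and bounded density. Their amplitude is small enough that $|\eta_{\mathbf j}|\le1/2$ and $|\nabla\phi(\mathbf x,0)|\le1/2$. Brackets denote an average over the $\eta_{\mathbf j}$ and over $\mathbf x$ in a unit cell. The energy density is
$$
\mathcal E=\tfrac12|\nabla\phi|^2+\tfrac14(1-|\phi|^2)^2,\qquad E(t)=\langle\mathcal E\rangle .
$$
As usual we set $L=1/E$ for a scalar order parameter and $L=E^{-1/2}$ for a vector one. A bar denotes the time average over $T\le t_2\le2T$, where $T\ge4$. Constants $c$ may depend on $t_1$ and on the initial ensemble, but never on $T$.

*For a scalar order parameter in $d=2$ or $3$, and every $t_1\ge0$, we prove*
$$
\overline{|C(t_1,t_2)|}\le c\,(\ln T)^3\,T^{-d/4}\left[1+\frac{T^{1/2}}{L(T)}\right]. \tag{2}
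$$
*For a vector order parameter in $d\le4$,*
$$
\overline{|C(t_1,t_2)|}\le c\,(\ln T)^{3/2}\left[L(T)^{-2}+T^{-1}\right]^{d/4}. \tag{3}
$$
*For the scalar Cahn–Hilliard equation in $d=2$, with the same initial data in a periodic box of any integer side $N\ge T$,*
$$
\overline{|C(0,t_2)|}\le c\,(\ln T)^{3/2}\left[L(T)^{-1}+T^{-1}\right]. \tag{4}
$$
No property of the solution is assumed. We also show that $z\ge2$ for Eq. (1), so that *$\lambda\ge d/2$ whenever the exponents exist*. The value $d/2$ is that of Refs. [2,3]; what is new is that it is proved, with explicit bounds at finite times. We do not recover the YRD bound $d/2+2$ for conserved dynamics with $t_1$ in the scaling regime, which still depends on the cutoff.

We first derive an inequality that holds for any dynamics. Let $\xi$ and $u$ be random fields whose joint law is invariant under lattice translations, so that divergences average to zero. They will be components of $\phi(t_1)$ and $\phi(t_2)$. We require $|\xi|\le1$ and
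$$
{\rm Prob}\left\{\Big|\int h\,\xi\,d\mathbf x\Big|>s\|h\|_2\right\}\le2\exp(-s^2/\kappa^2) \tag{5}
$$
for all $s>0$ and every nonrandom $h\in L^1\cap L^2$. This is the form in which we use $\beta=0$. The field $u$ is twice continuously differentiable and may depend on $\xi$ in any way. We ask only that $u$, $\nabla u$ and $\nabla\nabla u$ have mean squares at most $B^2$. With $\nu=\nabla u/|\nabla u|$, define
$$
A=\langle|\nabla u|\rangle,\qquad K=\langle q\rangle,\qquad q=|\nabla u|\,|\nabla\nu|\le|\nabla\nabla u|,
$$
where $q=0$ if $\nabla u=0$. For sharp walls, $A$ and $K$ measure the area and the integrated absolute curvature per unit volume. We claim that for every $R\ge2$,
$$
|\langle\xi u\rangle|\le c\,(\ln R)^{3/2}R^{-d/2}\times
\begin{cases}
1+RA, & d=2,\\
1+RA+R^2K, & d=3,\\
1+R^2\langle|\nabla^2u|\rangle, & d\le4,
\end{cases} \tag{6}
$$
where $c$ depends only on $\kappa$ and $B$. The first line does not need the bound on $\nabla\nabla u$.

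The first line is a version of the Leighton–Shor estimate for white noise in a planar region, for which the optimal logarithm is known [10]. Dudley's entropy estimates [11] identify $d=3$ as the borderline dimension for boundaries with uniformly bounded curvature. Our second line needs only the average $K$, so it allows singularities, arbitrary topology and closely spaced walls.

The proof uses one probabilistic estimate. Let $h_\nu$ be kernels labeled by a unit vector, with $\|h_\nu\|_2\le M$. Suppose that $M\ge R^{-p}$ and $\|h_\nu\|_1+\|\partial_\nu h_\nu\|_1\le R^p$ for some fixed $p$. This holds for all the kernels to which we apply the estimate. Then any field $f\ge0$ with $\langle f^2\rangle\le B^2$ satisfies
$$
\big\langle f\,\sup_\nu|h_\nu*\xi|\big\rangle\le cM(\ln R)^{1/2}\big(\langle f\rangle+R^{-2}\big). \tag{7}
$$
To see this, cover the unit sphere by a net of spacing $R^{-2p}$. The supremum exceeds the maximum over the net by at most $R^{-p}\le M$. The net has polynomially many points. By Eq. (5), at each $\mathbf x$ the maximum is therefore below $cM(\ln R)^{1/2}$, except on an event of probability at most $R^{-4p-4}$. On that event the supremum is at most $R^p$. Its contribution is at most $BR^{-p-2}\le BMR^{-2}$, by the Cauchy–Schwarz inequality.

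Now let $P_\tau=\exp(\tau\nabla^2)$. Differentiating $\langle uP_\tau\xi\rangle$ with respect to $\tau$ gives
$$
\langle\xi u\rangle=\langle uP_{R^2}\xi\rangle+\int_0^{R^2}d\tau\,\langle\nabla u\cdot\nabla P_\tau\xi\rangle. \tag{8}
$$
The kernel of $P_\tau$ has $L^2$ norm $c\tau^{-d/4}$, so the first term is at most $cR^{-d/2}$. The integral contains the modes that the cutoff discards.

For the third line of Eq. (6), write the integrand as $-\langle\nabla^2u\,P_\tau\xi\rangle$. Use $|P_\tau\xi|\le1$ for $\tau<1$, and Eq. (7) with $M=c\tau^{-d/4}$ for $\tau\ge1$. The claim follows because $\int_1^{R^2}\tau^{-d/4}d\tau\le cR^{2-d/2}\ln R$.

For the other two lines, the range $\tau<R^{-2}$ contributes at most $cA/R$, since $|\nabla P_\tau\xi|\le c\tau^{-1/2}$. In $d=2$ the kernel of $\nabla P_\tau$ has norm $c/\tau$. Applying Eq. (7) with $f=|\nabla u|$ and integrating over $R^{-2}\le\tau\le R^2$ gives the first line.

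In $d=3$ that norm is $c\tau^{-5/4}$, and the same argument gives only $\lambda\ge1$. To do better we average the noise along the wall. Fix $\tau\in[R^{-2},R^2]$. For a constant unit vector $\nu$ write $k_\parallel=\mathbf k\cdot\nu$ and $\mathbf k_\perp=\mathbf k-k_\parallel\nu$. Let $w_\sigma(\mathbf x,\nu)$ be obtained from $\xi$ by the Fourier multiplier
$$
ik_\parallel\,G,\qquad G=\exp(-\tau k_\parallel^2-\sigma k_\perp^2),\qquad \tau\le\sigma\le\sigma_1\equiv R\tau^{1/2}.
$$
Then $w_\tau=\nu\cdot\nabla P_\tau\xi$ and $\partial_\sigma w_\sigma=\nabla_\perp^2w_\sigma$. Setting $\nu=\nu(\mathbf x)$ after the derivatives have been taken, we obtain
$$
\langle\nabla u\cdot\nabla P_\tau\xi\rangle=\langle|\nabla u|\,w_{\sigma_1}\rangle-\int_\tau^{\sigma_1}d\sigma\,\langle|\nabla u|\,\nabla_\perp^2w_\sigma\rangle. \tag{9}
$$
By Plancherel's theorem the kernel of $w_\sigma$ has norm $c\tau^{-3/4}\sigma^{-1/2}$. At $\sigma_1$ this equals $cR^{-1/2}/\tau$. By Eq. (7), the first term in Eq. (9) is at most $c(\ln R)^{1/2}R^{-1/2}(A+R^{-2})/\tau$.

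The second term is a divergence along the wall. Put
$$
Y_{ij}(\mathbf x,\nu)=\nu_i\partial_jw_\sigma-\nu_j\partial_iw_\sigma,
$$
so that $\nu_i\partial_jY_{ij}=\nabla^2_\perp w_\sigma$ at fixed $\nu$. For any antisymmetric field $F_{ij}$, the quantity $\partial_iu\,\partial_jF_{ij}=\partial_j(F_{ij}\partial_iu)$ averages to zero. We take $F_{ij}=Y_{ij}(\mathbf x,\nu(\mathbf x))$ [12]. The chain rule then gives
$$
\big|\langle|\nabla u|\,\nabla_\perp^2w_\sigma\rangle\big|\le c\,\big\langle q\,\sup_\nu|\partial_\nu Y|\big\rangle .
$$
The multiplier of $Y_{ij}$ is $-(\nu_ik_j-\nu_jk_i)k_\parallel G$. Rotating $\nu$ at unit speed changes $k_\parallel$ at a rate at most $k_\perp$. It changes the exponent of $G$ at a rate at most $2\sigma|k_\parallel|k_\perp$. Hence the multiplier of $\partial_\nu Y$ is bounded by $c(k^2+\sigma k_\parallel^2k_\perp^2)G$, and its norm is at most $c\tau^{-5/4}\sigma^{-1/2}$.

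Applying Eq. (7) with $f=q$ and integrating over $\sigma$ bounds the second term in Eq. (9) by $c(\ln R)^{1/2}R^{1/2}(K+R^{-2})/\tau$. The integral over $\tau$ supplies one more factor $\ln R$. This completes the proof of Eq. (6).

We next apply Eq. (6) to the TDGL equation. The maximum principle gives $|\phi|<1$. By parabolic regularity, the derivatives of $\phi$ of each order are bounded uniformly for $t\ge1$, which supplies $B$.

To check Eq. (5), change a single $\eta_{\mathbf j}$. Since the map $\phi\mapsto|\phi|^2\phi$ is monotone, the resulting change obeys $\partial_t|\delta\phi|\le\nabla^2|\delta\phi|+|\delta\phi|$. Thus
$$
|\delta\phi(\mathbf x,t_1)|\le e^{t_1}(P_{t_1}\chi)(\mathbf x-\mathbf j).
$$
The function $P_{t_1}\chi$ has unit integral, and its translates sum to one. The maximal changes $b_{\mathbf j}$ in $\int h\,\phi(t_1)$ therefore satisfy $\sum b_{\mathbf j}^2\le e^{2t_1}\|h\|_2^2$. Each component of $\phi(t_1)$ has zero mean by symmetry, so McDiarmid's inequality [13] gives Eq. (5) with $\kappa=e^{t_1}$.

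Write $\rho=1-|\phi|^2$ and $\epsilon=E(T)+1/T$. Equation (1) implies
$$
\partial_t\mathcal E=\nabla\cdot(\partial_t\phi\,\nabla\phi)-|\partial_t\phi|^2,\qquad
\partial_t\rho-\nabla^2\rho+2\rho=2|\nabla\phi|^2+2\rho^2\le8\mathcal E. \tag{10}
$$
So $E$ is nonincreasing, and averaging over $[T,2T]$ gives
$$
\overline{\langle|\partial_t\phi|^2\rangle}\le E(T)/T\le\epsilon^2,\qquad \overline{\langle\rho\rangle}\le4\epsilon. \tag{11}
$$
Since $|\nabla^2\phi|\le|\partial_t\phi|+\rho$, we have $\overline{\langle|\nabla^2\phi|\rangle}\le5\epsilon$. The third line of Eq. (6) with $R=\epsilon^{-1/2}\le T^{1/2}$ now proves Eq. (3). (If this $R$ is less than 2, Eq. (3) is trivial.)

For a scalar order parameter we must control the geometry of the walls. We use Modica's inequality,
$$
|\nabla\phi|\le\rho/\sqrt2, \tag{12}
$$
which holds for our initial data and is preserved by the dynamics [14]. Indeed, put $\phi=\tanh(s/\sqrt2)$ and $Q=|\nabla s|^2$. Then
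$$
\partial_tQ=\nabla^2Q-2\sqrt2\,\phi\,\nabla s\cdot\nabla Q-2|\nabla\nabla s|^2+2\rho Q(1-Q),
$$
and the maximum principle preserves $Q\le1$, which is Eq. (12).

Equations (11) and (12) give $\overline A\le c\epsilon$. Equation (12) also gives $|\nabla\ln\rho|\le\sqrt2$, so $|\nabla\phi|\le c\rho(\mathbf x)$ within unit distance of $\mathbf x$. Taylor expansion of $\nabla\phi$ over a step $\ell\le1$ yields $|\nabla\nabla\phi|\le c(\rho/\ell+\ell)$. Choosing $\ell=\rho^{1/2}$, we find
$$
|\nabla\nabla\phi|+|\partial_t\phi|\le c\rho^{1/2}\qquad(t\ge1). \tag{13}
$$

It remains to bound $K$. For stable stationary interfaces, curvature is controlled by the linearized equation [15]. We use a time-dependent analog, based on the fact that curved walls amplify a uniform bias. Let
$$
\mathcal L=\partial_t-\nabla^2-(1-3\phi^2),\qquad v=\sum_{\mathbf j}\frac{\partial\phi}{\partial\eta_{\mathbf j}} .
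$$
Then $\mathcal Lv=0$ and $v(\mathbf x,0)=1$. Each term of $v$ lies between $0$ and $e^t(P_t\chi)(\mathbf x-\mathbf j)$. For a large constant $c_0$ and $t\ge1$, the terms with $|\mathbf x-\mathbf j|>c_0t$ therefore sum to at most one. Each remaining term has an integral over $\eta_{\mathbf j}$ of at most 2, because $|\phi|<1$. Since $\eta_{\mathbf j}$ has a bounded density,
$$
\langle v\rangle\le c\,t^d. \tag{14}
$$

Now form the $(d+1)$-component vector $\Phi=(\nabla\phi,\rho/\sqrt2)$. Write $\Phi=a\mathbf n$ with $|\mathbf n|=1$, so that $a^2=2\mathcal E\le1$. If $\vartheta$ is the angle between $\mathbf n$ and the last axis, then $|\nabla\mathbf n|^2=|\nabla\vartheta|^2+\sin^2\!\vartheta\,|\nabla\nu|^2$ wherever $\nabla\phi\neq0$. Since $a\sin\vartheta=|\nabla\phi|$,
$$
q^2\le2\mathcal E|\nabla\mathbf n|^2. \tag{15}
$$
We have $\mathcal L\nabla\phi=0$, and $\mathcal L\rho=2|\nabla\phi|^2-\rho^2\le0$ by Eq. (12). Hence
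$$
\mathcal La+a|\nabla\mathbf n|^2=\mathbf n\cdot\mathcal L\Phi\le0 .
$$
In particular $a\le v$ by comparison, and $\psi=\ln(v/a)$ is nonnegative. Subtracting the relations for $\ln v$ and $\ln a$ gives
$$
\partial_t\psi\ge\nabla^2\psi+2\nabla\ln a\cdot\nabla\psi+|\nabla\psi|^2+|\nabla\mathbf n|^2 .
$$
After multiplication by $\mathcal E=a^2/2$, the first two terms on the right form a divergence. On finite time intervals $a$ and $v$ are bounded above and away from zero, so we may average and use Eq. (10):
$$
\frac{d}{dt}\langle\mathcal E\psi\rangle\ge\big\langle\mathcal E|\nabla\psi|^2+\mathcal E|\nabla\mathbf n|^2-\partial_t\phi\,\nabla\phi\cdot\nabla\psi-(\partial_t\phi)^2\psi\big\rangle .
$$
The cross term is at most $\mathcal E|\nabla\psi|^2+\frac12(\partial_t\phi)^2$ in magnitude. Therefore
$$
\langle\mathcal E|\nabla\mathbf n|^2\rangle\le\frac{d}{dt}\langle\mathcal E\psi\rangle+\big\langle(\psi+\tfrac12)(\partial_t\phi)^2\big\rangle. \tag{16}
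$$

The response enters Eq. (16) only through its logarithm, so the crude bound (14) is enough. Take $\Lambda=(d+2)\ln T$ and use $\psi\le\Lambda+e^{-\Lambda}v/a$. We have $\mathcal E\le a$, and $(\partial_t\phi)^2\le ca$ by Eq. (13). Integrating Eq. (16), and dropping $-\langle\mathcal E\psi\rangle\le0$ at the lower limit, gives
$$
\int_T^{2T}\!dt\,\langle\mathcal E|\nabla\mathbf n|^2\rangle\le\Lambda E(2T)+(\Lambda+\tfrac12)\,[E(T)-E(2T)]+cT^{d+1}e^{-\Lambda}.
$$
With Eq. (15) this becomes
$$
\overline{\langle q^2\rangle}\le c\,\epsilon\,T^{-1}\ln T. \tag{17}
$$

To pass from $q^2$ to $q$ we need the volume occupied by the walls, including their tails. For $0<\theta\le1$, Eqs. (10) and (12) give
$$
(\partial_t-\nabla^2)\rho^\theta\le\theta\rho^\theta(\rho-2\theta\phi^2)\le3\theta\rho-2\theta^2\rho^\theta .
$$
Choose $\theta=1/\ln T$ and average. By Eq. (11), $\overline{\langle\rho^\theta\rangle}\le c\epsilon(\ln T)^2$. In the region $\rho>T^{-4}$ we have $\rho^\theta>e^{-4}$, so its mean volume fraction is also at most $c\epsilon(\ln T)^2$. Outside this region $q\le cT^{-2}$ by Eq. (13). The Cauchy–Schwarz inequality and Eq. (17) then yield
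$$
\overline K\le c\,\epsilon\,T^{-1/2}(\ln T)^{3/2}. \tag{18}
$$
We insert $\overline A\le c\epsilon$ and Eq. (18) into the first two lines of Eq. (6), with $R=T^{1/2}$. This proves Eq. (2).

To convert these results into exponents, suppose only that $\ln L/\ln t\to1/z>0$ and $\ln|C|/\ln L\to-\lambda$. We first exclude $z<2$, by an argument in the spirit of Kohn and Otto [16]. Equation (11) gives
$$
\int_T^{2T}\langle|\partial_t\phi|\rangle\,dt\le[TE(T)]^{1/2}.
$$
In the scalar case, splitting at $\rho=T^{-4}$ as above gives the bound $c\epsilon T^{1/2}\ln T$. If $z<2$, the first bound (vector) or the second (scalar) is summable over $T=4,8,16,\dots$, and $\phi$ converges in the mean as $t\to\infty$. Since $E\to0$, the limit has unit length and is constant in space. It is a translation-invariant function of independent variables, and hence nonrandom. This contradicts $\langle\phi\rangle=0$.

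Thus $z\ge2$. Equation (2) now gives, for a scalar order parameter in $d=2,3$,
$$
\lambda\ge1+\frac{z(d-2)}4\ge\frac d2, \tag{19}
$$
and Eq. (3) gives $\lambda\ge d/2$ for a vector order parameter in $d\le4$. Both hold for every fixed $t_1$.

For conserved dynamics, $\partial_t\phi=\nabla^2\mu$ with $\mu=-\phi+\phi^3-\nabla^2\phi$, there is no maximum principle. In $d=2$, however, we need only $A$. The definition of $\mu$ implies
$$
\nabla\phi=(2-\nabla^2)^{-1}\big[\nabla\mu+3(1-\phi^2)\nabla\phi\big].
$$
The kernel of $(2-\nabla^2)^{-1}$ is positive with integral $1/2$, and $|1-\phi^2||\nabla\phi|\le\sqrt2\,\mathcal E$. Therefore $A\le\frac12\langle|\nabla\mu|\rangle+3E/\sqrt2$. Since $dE/dt=-\langle|\nabla\mu|^2\rangle$, we find $\overline A\le3\epsilon$. The energy also bounds the mean squares of $\phi$ and $\nabla\phi$. The first line of Eq. (6) with $R=1/\epsilon$ then proves Eq. (4) [17]. It gives $\lambda\ge1$ at $t_1=0$ for any $z\ge1$, in particular for the Lifshitz–Slyozov value $z=3$.

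Equation (6) also shows what a violation of the bound in $d=3$ would require. If Eq. (5) holds, $A\sim1/L$ and $\lambda<3/2$, then taking $R=L$ forces $K\gtrsim L^{-\lambda-1/2}$ up to logarithms. The walls must then be curved on scales much smaller than $L$, as in the overwritten pattern described earlier. Equation (18) rules this out for the TDGL equation. We have no analog of Eq. (18) on the lattice, so our result does not settle the disagreement between Refs. [7] and [8].

We end with the upper bound, which YRD left open. For the scalar TDGL equation, $\phi(\mathbf x,t)$ is nondecreasing in each $\eta_{\mathbf j}$. Fix all the variables but one, and let $f(\eta)$ be the change in $\phi(\mathbf x,t)$ from its value at $\eta=0$. Denote the average over this variable by $\mathbb E$. The variance of $f$ is at most $2\,\mathbb E|f|$. On each half-line $|f|$ increases with $|\eta|$, so
$$
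\mathbb E(\eta\phi)=\mathbb E(|\eta||f|)\ge\mathbb E|\eta|\;\mathbb E|f|.
$$
The Efron–Stein inequality [18] then gives the sum rule
$$
\int d\mathbf r\;C(\mathbf r,0,t)\ge\tfrac12\,\langle|\eta|\rangle\,\langle\phi(t)^2\rangle. \tag{20}
$$
The right side tends to a positive constant as the system coarsens. If the left side scales as $L^{d-\lambda}$, Eq. (20) gives $\lambda\le d$, as Fisher and Huse proposed [2]. Unlike our lower bounds, this last step does assume scaling.

---

**References and notes**

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[3] C. Yeung, M. Rao and R. C. Desai, Phys. Rev. E **53**, 3073 (1996); arXiv:cond-mat/9409108.

[4] See, e.g., D. Warkotsch, M. Henkel and W. Janke, arXiv:2607.11524.

[5] S. N. Majumdar, D. A. Huse and B. D. Lubachevsky, Phys. Rev. Lett. **73**, 182 (1994); C. Sire, Phys. Rev. Lett. **93**, 130602 (2004).

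[6] J. Midya, S. Majumder and S. K. Das, arXiv:1501.03355.

[7] S. Chakraborty and S. K. Das, Europhys. Lett. **119**, 50005 (2017); N. Vadakkayil, S. Chakraborty and S. K. Das, J. Chem. Phys. **150**, 054702 (2019).

[8] D. Gessert, H. Christiansen and W. Janke, arXiv:2404.04214.

[9] M. Hairer, K. Lê and T. Rosati, arXiv:2201.08426.

[10] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989); J. Ding and M. Wirth, arXiv:2011.08768; X. Cheng, F. Otto and M. Palmieri, arXiv:2609.08726.

[11] R. M. Dudley, J. Approx. Theory **10**, 227 (1974).

[12] To treat the zeros of $\nabla u$, multiply $F_{ij}$ by $g(|\nabla u|/\delta)$, where $g$ is smooth, vanishes on $[0,1]$ and equals 1 on $[2,\infty)$. The extra term is at most $c|\nabla\nabla u|\sup_\nu|Y|$ and is supported on $\delta\le|\nabla u|\le2\delta$. Its average tends to zero with $\delta$ by dominated convergence.

[13] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148. If a function $X$ of independent variables changes by at most $b_j$ when the $j$th variable is changed, then ${\rm Prob}\{|X-\mathbb EX|>y\}\le2\exp(-2y^2/\sum_jb_j^2)$.

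[14] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985); T. Ilmanen, J. Differential Geom. **38**, 417 (1993).

[15] P. Sternberg and K. Zumbrun, Arch. Ration. Mech. Anal. **141**, 375 (1998).

[16] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[17] In the periodic box, Eq. (5) holds at $t_1=0$ with the norm of the periodized kernel. We use only the kernels of $P_\tau$ and $\nabla P_\tau$ with $\tau^{1/2}\le R\le N$. Periodizing these increases their norms by at most a constant factor, so $c$ does not depend on $N$. If $1/\epsilon<2$, Eq. (4) is trivial.

[18] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981). The variance of a function of independent variables is at most the sum over $j$ of its mean variance when only the $j$th variable is varied.
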